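\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hz}{\mathrm{HZ}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}

\begin{document}

\title{The Hofer--Zehnder capacity is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that no algorithm determines the Hofer--Zehnder capacity of the unit codisc bundle of a closed Riemannian manifold of dimension at least five, even up to a prescribed factor. The same holds for finite unions of unit cubes in symplectic vector spaces of dimension at least twelve, and for every capacity between the Gromov radius and the Hofer--Zehnder capacity. Moreover, finiteness of the capacity is undecidable for codisc bundles of periodic hypersurfaces. The proofs rest on an upper bound for the capacity in terms of small essential two-spheres.
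\end{abstract}

\subjclass[2020]{53D35, 53D40, 37J46, 03D35}

\maketitle

\section{Introduction\label{intro}}

A compactly supported function $H$ on a symplectic manifold $(V,\omega)$ generates a flow by way of the equation $i_{X_H}\omega=-\rmd H$. Hofer and Zehnder \cite{hoze94} measure the size of $V$ by the oscillation of $H$ that forces this flow to have a fast periodic orbit. Call $H\geq0$ {\bf admissible} if it attains its maximum on a non-empty open set and has no non-constant periodic orbit of period at most $1$. The {\bf Hofer--Zehnder capacity} is
\[
c_{\hz}(V)=\sup\{\max H\,|\,\text{$H$ admissible}\}.
\]
If one excludes only those periodic orbits that are contractible in $V$, one obtains the {\bf $\pi_1$-sensitive} capacity $c^{\circ}_{\hz}(V)$. The {\bf Gromov radius} $c_B(V)$ is the supremum of $\pi r^2$ over the open balls $B_r$ that embed symplectically into $V$, see \cite{grom85}. We have
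\[
c_B\leq c_{\hz}\leq c^{\circ}_{\hz},
\]
and the first two quantities are monotone under equidimensional symplectic embeddings.

Basic examples are the open {\bf codisc bundles}
\[
D^*_rL=\{|p|<r\}\subset(T^*L,\rmd\lambda_{\can}),
\qquad D^*L=D^*_1L,
\]
of closed Riemannian manifolds $L$. They are the model neighbourhoods of Lagrangian submanifolds. Zehmisch \cite{zeh13} asked how large such neighbourhoods are, and measured them by closed geodesics and by embedded balls and spheres. A considerable literature seeks to express the capacities of $D^*L$ through the Riemannian geometry of $L$, see for instance \cite{afo17,bimsoh26,brocan25,irie14}. For convex domains in $\R^{2n}$ the corresponding problem has a complete answer. There $c_{\hz}$ is the least action of a closed characteristic on the boundary \cite{hoze94}. For polytopes Haim-Kislev \cite{haim19} turned this into a finite formula, whose evaluation is NP-hard by a result of Leipold and Vallentin \cite{leival24}.

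We show that for codisc bundles there is no effective answer, however crude. Say that an algorithm {\bf estimates} a positive quantity $c$ {\bf within the factor} $C$ if it returns a rational number $u$ with
\[
u/C\leq c\leq Cu.
\]
The running time is not restricted. A polynomial $f\in\Q[x_1,\ldots,x_{n+1}]$ is called {\bf regular} if $0$ is a regular value and $L_f=f^{-1}(0)\subset\R^{n+1}$ is non-empty, compact and connected. The manifold $L_f$ carries the induced metric. Our main result is proved in Section \ref{prf11}.

\begin{thm}
\label{codisc}
Let $n\geq5$ and $C\geq1$. There is no algorithm that, given a regular polynomial $f$ in $n+1$ variables, estimates $c_{\hz}(D^*L_f)$ within the factor $C$.
\end{thm}

The phenomenon occurs for very elementary subsets of a symplectic vector space as well. A {\bf cubical domain} is the interior of a non-empty finite union of cubes $z+[0,1]^{2n}$, $z\in\Z^{2n}$. Section \ref{prf12} contains the proof of:

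\begin{thm}
\label{cubes}
Let $n\geq6$ and $C\geq1$. There is no algorithm that, given a cubical domain $P\subset\R^{2n}$, estimates $c_{\hz}(P)$ within the factor $C$.
\end{thm}

In both theorems $c_{\hz}$ may be replaced by any capacity $c$ with $c_B\leq c\leq c_{\hz}$. In Section \ref{conseq} we deduce that there are true upper bounds for the capacity of a cubical domain which cannot be proved in ZFC, and that finiteness of the capacity is undecidable for periodic hypersurfaces. There we also treat the spherical and relative radii studied in \cite{zeh13}.

The logical input is Novikov's construction of unrecognizable homology spheres \cite{vkf74}, which Nabutovsky \cite{nab89} brought to bear on real algebraic hypersurfaces. Seidel \cite[Corollary 6.8]{seid08} used it to show that the isomorphism problems for simply connected Liouville domains and contact manifolds are unsolvable. McLean \cite{mcl11} obtained such results for Stein structures on Euclidean spaces and contact structures on spheres. Those theorems concern deformation classes, which do not determine any capacity. To pass to capacities we need two estimates that are independent of the complexity of the homology spheres.

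We attach many tiny copies of a homology sphere to a fixed hypersurface. If the homology sphere is standard, a symplectic ball of definite size embeds into the codisc bundle, no matter how distorted the copies are. This is shown in Section \ref{standard}. Otherwise each copy contains, by design, a $2$-sphere of infinite order in $\pi_2$. We say that $L$ has {\bf essential spheres at scale} $\delta$ if every point of $L$ has distance at most $\delta$ from the image of a smooth $\delta$-Lipschitz map $S^2\ra L$ of infinite order in $\pi_2(L)$. Here $S^2$ is the round unit sphere. The second estimate, proved in Section \ref{spheres}, reads:

\begin{thm}
\label{bound}
If a closed connected Riemannian $n$-manifold $L$ has essential spheres at scale $\delta$, then
\[
c^{\circ}_{\hz}(D^*L)\leq9(n+1)\delta.
\]
\end{thm}

The idea of killing symplectic homology by a local system that is non-trivial on $2$-spheres goes back to Ritter \cite{rit09} and Seidel. Building on work of Irie \cite{irie14}, Albers, Frauenfelder and Oancea \cite{afo17} used it to prove finiteness of $c^{\circ}_{\hz}(D^*L)$, for example if the Hurewicz map $\pi_2(L)\ra H_2(L)$ is non-zero. A quantitative version for $S^2$ is anticipated in \cite{bimsoh26}. We follow this idea with two modifications. The argument is localized over $L$, so that the diameter of $L$ does not enter. And the coefficients have infinite rank, because our spheres need not be detected by $\pi_1$-invariant characters.

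\section{Small essential spheres\label{spheres}}

This section is devoted to Theorem \ref{bound}. Throughout, $L$ and $\delta$ are as in that theorem.

\subsection{A local system\label{locsys}}

We write the elements of the group ring $\Z_2[\pi_2(L,x)]$ as finite sums of symbols $\rme^{\alpha}$. If $\alpha$ has infinite order, then $1-\rme^{\alpha}$ is not a zero divisor, since no non-empty finite set is invariant under translation by $\alpha$. Inverting all these elements therefore gives a commutative ring $\RR_x$ with $1\neq0$. The rings $\RR_x$ form a local system $\RR$ on $L$ with the global section $1$.

Let $\Lambda$ be the space of contractible loops $\gamma\co\R/\Z\ra L$ of class $H^1$, and put
\[
\Lambda^a=\{\gamma\in\Lambda\,|\,\|\dot\gamma\|_{L^2}\leq a\},
\]
so that $\Lambda^0=L$. Let $\Pi_{\gamma}$ be the set of homotopy classes of discs bounded by $\gamma$. The group $\pi_2(L,\gamma(0))$ acts freely and transitively on $\Pi_{\gamma}$, and the sets $\Pi_{\gamma}$ form a covering of $\Lambda$. Hence
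\[
\LL_{\gamma}=\RR_{\gamma(0)}\otimes_{\Z_2[\pi_2(L,\gamma(0))]}\Z_2[\Pi_{\gamma}]
\]
defines a local system $\LL$ of $\Z_2$-vector spaces on $\Lambda$. The constant discs identify its restriction to $L$ with $\RR$.

\begin{prop}
\label{dies}
The inclusion induces the zero map
\[
H_*(L;\RR)\lra H_*\big(\Lambda^{9(n+1)\delta};\LL\big).
\]
\end{prop}

\begin{proof}
For an open set $U\subset L$ and an integer $j\geq0$ set
\[
\Lambda_j(U)=\{\gamma\in\Lambda^{9j\delta}\,|\,\gamma(0)\in U\}.
\]
Triangulate $L$, and let $U_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. The sets $U_0,\ldots,U_n$ cover $L$, and the stars in a given $U_i$ are disjoint. We take the triangulation so fine that each star lies in a geodesic ball whose radius is less than $\delta/4$ and less than the injectivity radius.

We first claim that for every open subset $U$ of some $U_i$, and every $j$, the inclusion
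\[
\iota\co\Lambda_j(U)\lra\Lambda_{j+1}(U)
\]
vanishes on homology with coefficients in $\LL$.

For each star in $U_i$ choose a sphere as in the hypothesis, joined to the centre of the corresponding ball by a path of length at most $\delta$. Sweep out $S^2$ by circles through a point mapping to the end of this path, beginning and ending with the constant circle. For $y$ in the star and $t\in[0,1]$, let $\sigma_t(y)$ be the loop that runs radially from $y$ to the centre, along the path, around the image of the $t$-th circle, and back to $y$. Since
\[
2\cdot\tfrac{\delta}{4}+2\delta+2\pi\delta<9\delta,
\]
we can allot fixed time intervals to the five pieces such that the speed is at most $9\delta$. The family $\sigma_t(y)$ is continuous, and $\sigma_0(y)=\sigma_1(y)$ is a path followed by its reverse. The family defines an element $\alpha(y)\in\pi_2(L,y)$ of infinite order, which is locally constant in $y\in U_i$.

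For $\gamma\in\Lambda_j(U)$ let $\Phi_t(\gamma)$ traverse $\gamma$ in time $j/(j+1)$ and then $\sigma_t(\gamma(0))$ in time $1/(j+1)$. The squared $L^2$-norm of its velocity is at most
\[
j(j+1)(9\delta)^2+(j+1)(9\delta)^2=\big(9(j+1)\delta\big)^2.
\]
So $\Phi_t$ takes values in $\Lambda_{j+1}(U)$. Shrinking $\sigma_0$ along itself and then reparametrizing gives a homotopy from $\Phi_0=\Phi_1$ to $\iota$ which obeys the same bound and fixes $\gamma(0)$. Altogether we obtain a homotopy from $\iota$ to itself. With a suitable orientation of the spheres, parallel transport along its track at $\gamma$ adds $\alpha(\gamma(0))$ to each disc bounded by $\gamma$.

Let $\mu$ denote multiplication by $\rme^{\alpha(\gamma(0))}$, an automorphism of $\LL$ over $\Lambda_{j+1}(U)$. Homotopy invariance of homology with local coefficients gives $\iota_*=\mu_*\iota_*$. By the definition of $\RR$, the endomorphism $1-\mu$ is an automorphism too. Thus $\iota_*=0$, as claimed.

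Now put $V_r=U_0\cup\ldots\cup U_{r-1}$. We show by induction on $r$ that
\[
H_*\big(\Lambda_j(V_r);\LL\big)\lra H_*\big(\Lambda_{j+r}(V_r);\LL\big)
\]
vanishes for all $j$. The case $r=1$ is the claim. Let $z$ be a homology class of $\Lambda_j(V_r\cup U_r)$. Its Mayer--Vietoris boundary becomes zero in $\Lambda_{j+1}(V_r\cap U_r)$ by the claim. Therefore the image of $z$ in $\Lambda_{j+1}(V_{r+1})$ is a sum of classes coming from $\Lambda_{j+1}(V_r)$ and $\Lambda_{j+1}(U_r)$. Both become zero after $r$ further steps. This completes the induction, and the case $j=0$, $r=n+1$ is the proposition.
\end{proof}

\subsection{Floer homology\label{floer}}

We consider Hamiltonians $K$ on $T^*L$ that equal $a|p|+\mathrm{const}$ on $\{|p|\geq1\}$, where the {\bf slope} $a>0$ is not the length of a closed geodesic. The {\bf action} of a loop $z$ is
\[
\int_z\lambda_{\can}-\int_0^1K(z(t))\,\rmd t.
\]
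The {\bf spectrum} of $K$ is the set of actions of its contractible $1$-periodic orbits.

We pull $\LL$ back to the space of contractible loops in $T^*L$. After a small perturbation of $K$, the Floer complex is the direct sum of the fibres $\LL_z$ over the contractible $1$-periodic orbits $z$. Its differential is the sum of the parallel transports along rigid Floer cylinders, and it lowers the action. Denote its homology by $HF(K)$. For $b$ outside the spectrum, dividing by the orbits of action less than $b$ yields a map
\[
\pi_K^b\co HF(K)\lra HF^{>b}(K).
\]
We use the following standard properties.

\begin{itemize}
\item[(F1)] If $K_0\leq K_1$, a monotone homotopy induces continuation maps on $HF$ and on $HF^{>b}$ that commute with the maps $\pi^b$. Along a path $(K_s,b_s)$ such that no slope is the length of a closed geodesic and $b_s$ is never in the spectrum of $K_s$, the maps $\pi_{K_s}^{b_s}$ are isomorphic to each other. See \cite[Section 2]{web06}.
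\item[(F2)] If $K$ is autonomous and sufficiently $C^2$-small on $\{|p|\leq1\}$, filtered Floer homology is the Morse homology of $-K$, see \cite{salzeh92,vit99}. That is, up to a shift of degrees, $\pi_K^b$ is the natural map
\[
H_*\big(T^*L,\{|p|\geq R\};\RR\big)\lra H_*\big(T^*L,\{-K\leq b\};\RR\big),\qquad R\gg1.
\]
\item[(F3)] If $K$ has slope $a$, then $HF(K)\cong H_*(\Lambda^a;\LL)$, and continuation maps correspond to the maps induced by inclusion. This is the filtered form of Viterbo's isomorphism, see \cite{abbsch06,salweb06} and \cite[Section 2]{web06}, and \cite{abou15} for local coefficients.
\end{itemize}

No orientations are needed, since we work in characteristic two. The rank of $\LL$ plays no role either. Each chain map and chain homotopy in the proofs counts finitely many paths of loops between any two generators, and each path is weighted by its parallel transport. In particular, the chain isomorphism of \cite{abbsch06} remains triangular with respect to the action, with identity maps on the diagonal.

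\subsection{Proof of Theorem \ref{bound}}

Let $H$ be a Hamiltonian on $D^*L$ as in the definition of $c^{\circ}_{\hz}$, and suppose that $\max H>9(n+1)\delta$. The lengths of closed geodesics form a nowhere dense set. So we can choose numbers
\[
9(n+1)\delta<a<b<\max H
\]
such that $a$ is not such a length and $b$ is a regular value of $H$. Choose $\rho<1$ such that $H$ is supported in $D_{\rho}^*L$. Let $h$ be a smooth convex function with $h=0$ on $[0,\rho]$ and $h'=1$ on $[1,\infty)$. Then $0\leq rh'(r)-h(r)\leq1$. Let $0<\varepsilon<a$ be less than the length of every non-constant closed geodesic, and so small that $L\subset\Lambda^{\varepsilon}$ is a homotopy equivalence. Set
\[
K_0=\varepsilon h(|p|)-H,\qquad K_1=ah(|p|)-H.
\]
By (F1) there is a commutative diagram
\[
\begin{array}{ccc}
HF(K_0)&\lra&HF(K_1)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
HF^{>b}(K_0)&\lra&HF^{>b}(K_1).
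\end{array}
\]
The upper map is zero by (F3) and Proposition \ref{dies}.

The lower map is an isomorphism. Indeed, the $1$-periodic orbits of either Hamiltonian in $\{|p|\geq\rho\}$ have action at most $a<b$. On $D_{\rho}^*L$ the two Hamiltonians agree, and we perturb them in the same way near the orbits of action greater than $b$. Then the two quotient complexes have the same generators. For the linear monotone homotopy, a continuation cylinder between these generators is either constant or strictly lowers the action. So the chain map is triangular with identity maps on the diagonal.

It follows that $\pi_{K_0}^b=0$. For $0<s\leq1$ all contractible $1$-periodic orbits of $sK_0$ are constant. In $D^*_{\rho}L$ this is the assumption on $H$, and elsewhere it follows from the choice of $\varepsilon$. Thus the spectrum of $sK_0$ consists of the critical values of $sH$, and does not contain $sb$. By (F1), $\pi_{sK_0}^{sb}=0$ for all these $s$. For small $s$, (F2) identifies this map with
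\[
H_*\big(T^*L,\{|p|\geq R\};\RR\big)\lra H_*\big(T^*L,\{H\leq b\};\RR\big).
\]
Consider on the left the $\Z_2$-fundamental class, in degree $2n$, with the section $1$ of $\RR$ as coefficient. Its image restricts to $1\neq0$ in the local homology at any point where $H>b$. This contradiction proves the theorem.\qed

\section{Caps that encode the word problem\label{caps}}

In this section we build the pieces that will be attached. All semialgebraic sets are defined over $\Q$. We use two classical algorithms, see \cite{bpr06}. The truth of a first-order statement about such sets can be decided (Tarski--Seidenberg), and compact semialgebraic pairs can be triangulated effectively. Several objects will be found by {\bf search}. This means that we enumerate all finite data of a certain kind until we meet one that passes a decidable test. To justify a search it suffices to prove that such data exist.

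\subsection{Acyclic complexes\label{acyclic}}

Fix a finitely presented group $\Gamma$ with unsolvable word problem. Replacing $\Gamma$ by $\Gamma*\Z$, we assume that one of its generators, $g$, has infinite order. The Adian--Rabin construction \cite[Lemma 3.6]{mill92} computes from each word $w$ a finite presentation of a group $\Gamma_w$ whose generators include those of $\Gamma$. If $w=1$ in $\Gamma$, then $\Gamma_w$ is trivial. If $w\neq1$, then $\Gamma$ embeds into $\Gamma_w$ by the inclusion of generators.

Let $\WW$ be the set of words $w$ for which $\Gamma_w$ is perfect. This set is decidable and contains all words equal to $1$. Hence no algorithm decides, for $w\in\WW$, whether $w=1$.

\begin{lem}
\label{complex}
From $w\in\WW$ one can compute a finite acyclic complex $Y$ of dimension $3$ and a map $A\co S^2\ra Y$ with the following properties. If $w=1$, then $Y$ is simply connected. If $w\neq1$, then $A$ has infinite order in $\pi_2(Y)$.
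\end{lem}

\begin{proof}
Following Novikov, we pass to the universal central extension $G$ of $\Gamma_w=\langle x_i\,|\,r_j\rangle$, which satisfies $H_1(G)=H_2(G)=0$. A presentation is obtained as follows. Write $\Gamma_w=F/N$, with $F$ free on the $x_i$, and search for words $c_i\in[F,F]$ with $x_ic_i^{-1}\in N$. The elements $x_ic_i^{-1}$ are central in $F/[F,N]$ and map to a basis of $F/[F,F]$. Hence
\[
G=[F,F]/[F,N]\cong\big\langle x_i\,\big|\,x_ic_i^{-1},\,[x_i,r_j]\big\rangle.
\]
If $w=1$, then $G$ is trivial. If $w\neq1$, the generator $g$ has infinite order in $G$, because it does in the quotient $\Gamma_w$.

Let $Y_0$ be the $2$-complex of this presentation. Since $H_2(G)=0$, Hopf's exact sequence shows that $\pi_2(Y_0)$ maps onto the free abelian group $H_2(Y_0)$. Search for spheres representing a basis of $H_2(Y_0)$, and attach $3$-cells along them. The result is an acyclic complex $Y_1$ with fundamental group $G$.

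Now let $A$ be the inclusion of the sphere into $Y_1\vee S^2$, and put
\[
Y=(Y_1\vee S^2)\cup_{2A-gA}e^3.
\]
The two new cells cancel in homology, so $Y$ is acyclic, and $\pi_1(Y)=G$. All attaching maps can be taken simplicial, so $Y$ comes with a triangulation.

Let $w\neq1$, and suppose that $mA=0$ in $\pi_2(Y)$ for an integer $m$. Then $mA$ is a boundary in the cellular chain complex of the universal cover. Comparing the coefficients of the lifts of $A$, we get $m=u(2-g)$ for some $u\in\Z[G]$. The part $u_0$ of $u$ supported on the subgroup generated by $g$ satisfies $m=u_0(2-g)$ in the Laurent polynomial ring $\Z[g,g^{-1}]$. Substituting $g=2$ gives $m=0$.
\end{proof}

\subsection{Realization by hypersurfaces\label{realize}}

Write $t_+=\max(t,0)$, and let $\chi(x)=(\frac14-|x|^2)_+^3$ on $\R^{n+1}$. For a polynomial $q\in\Q[x_1,\ldots,x_{n+1}]$ set
\[
E_q=\{x\in\R^{n+1}\,|\,|x|\leq1,\ x_{n+1}+\chi(x)q(x)=0\}.
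\]
We call $E_q$ a {\bf cap} if it is connected and $0$ is a regular value of $x_{n+1}+\chi q$. A cap is a semialgebraic hypersurface of class $C^2$. In $\{|x|\geq\frac12\}$ it agrees with the closed unit disc of $\R^n=\R^n\times\{0\}$.

\begin{prop}
\label{cap}
Let $n\geq5$. From $w\in\WW$ one can compute a cap $E\subset\R^{n+1}$, an integer $\ell$ bounding its intrinsic diameter, and an $\ell$-Lipschitz map $\beta\co S^2\ra E$ such that:
\begin{itemize}
\item[(i)] If $w=1$, then $E$ is contractible.
\item[(ii)] If $w\neq1$, then $\beta$ has infinite order in $\pi_2(E/\partial E)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(Y,A)$ be as in Lemma \ref{complex}. We show that there are an acyclic cap $E$ with $\pi_1(E)\cong\pi_1(Y)$ and maps
\[
\beta\co S^2\lra E,\qquad\kappa\co E\lra Y
\]
such that $\kappa$ is constant on $\partial E$ and $\kappa\circ\beta$ is homotopic to $A$. These properties imply (i) and (ii).

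Embed the $2$-complex $Y_0\vee S^2$ into $\R^{n+1}$, and let $W_0$ be a smooth regular neighbourhood. The pair $(W_0,\partial W_0)$ is $(n-2)$-connected. As $n\geq5$, the attaching maps of the $3$-cells of $Y$ are homotopic to disjoint embeddings of $S^2$ into $\partial W_0$. Their normal bundles are stably trivial of rank at least $3$, hence trivial. Attaching $3$-handles gives a compact manifold $W$ homotopy equivalent to $Y$.

By Lefschetz duality $M=\partial W$ is a homology $n$-sphere. The dual handles of $W$ have index at least $n-2\geq3$. So the map $M\ra W\simeq Y$ is bijective on $\pi_1$ and surjective on $\pi_2$. In particular, $A$ is represented by a sphere in $M$.

By \cite[Theorem 3]{kerv69}, a smooth oriented homology sphere of dimension at least $5$ bounds a compact contractible manifold after connected sum with a suitable homotopy sphere. This operation does not change the homeomorphism type. So we may assume $M=\partial W'$ with $W'$ contractible. The boundary of $W'\times[0,1]$ is the double of $W'$ and is simply connected. By the $h$-cobordism theorem \cite[\S 9]{miln65}, $W'\times[0,1]$ is a disc. Thus $M$ embeds smoothly into $S^{n+1}=\R^{n+1}\cup\{\infty\}$.

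After an isotopy, $M$ agrees with $\R^n\cup\{\infty\}$ near $\infty$. After rescaling, $M\setminus\{\infty\}$ is the regular zero set of a smooth function $\varphi$ that equals $x_{n+1}$ on $\{|x|\geq\frac14\}$. Let $q$ be a rational polynomial that is $C^1$-close to $(\varphi-x_{n+1})/\chi$ on $\{|x|<\frac12\}$. Then $E=E_q$ is a cap diffeomorphic to the complement of an open disc in $M$. We homotope the map $M\ra Y$ to be constant on this disc, and the sphere representing $A$ to miss it. This gives $\kappa$ and $\beta$.

Now that existence is known, we can search. We enumerate the polynomials $q$, keep those that define acyclic caps, and triangulate these caps. In parallel, for all of them, we look for the following finite data:
\begin{itemize}
\item a sequence of Tietze transformations between presentations of $\pi_1(E_q)$ and $\pi_1(Y)$;
\item maps $\beta$ and $\kappa$, with $\kappa$ constant on $\partial E_q$, and a homotopy from $\kappa\circ\beta$ to $A$, all simplicial on suitable subdivisions.
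\end{itemize}
The search ends by the simplicial approximation theorem.

It remains to find $\ell$. By Tarski--Seidenberg we can compute a rational $\rho>0$ such that the nearest point projection to $E$ is well defined and $2$-Lipschitz on the $\rho$-neighbourhood of $E$. Projecting a sufficiently fine piecewise linear approximation of $\beta$ gives a homotopic map with a known Lipschitz constant. Projecting the segments between nearby points of a sufficiently fine finite net in $E$ gives a bound for the intrinsic diameter.
\end{proof}

\subsection{Contractible caps cost nothing\label{standard}}

A contractible cap turns out to be a disc, but we have no control over the distortion of a parametrization. Fortunately, embeddings into codisc bundles need only a lower bound for the differential, and such a bound can be made universal. Denote by $\widehat E$ the union of a cap $E$ with $\{x\in\R^n\,|\,|x|\geq1\}$.

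\begin{lem}
\label{expand}
Let $n\geq5$, and let $E$ be a contractible cap. There is a $C^1$-diffeomorphism $\psi\co\R^n\ra\widehat E$ that is the identity on $\{|x|\geq3\}$ and satisfies
\[
|T\psi(v)|\geq\tfrac12|v|
\]
for all tangent vectors $v$.
\end{lem}

\begin{proof}
The hypersurface $\widehat E\cup\{\infty\}\subset S^{n+1}$ is a homotopy sphere. By the theorems of van Kampen and Alexander, the two regions it bounds are contractible. After smoothing they are discs, by the $h$-cobordism theorem. So the hypersurface is diffeomorphic to $S^n$. Two equally oriented embeddings of the closed $n$-disc into $S^n$ are ambient isotopic \cite[Chapter 8, Theorem 3.1]{hirs76}. Applying this to the disc around $\infty$, we obtain a $C^1$-diffeomorphism $\theta\co\R^n\ra\widehat E$ that is the identity on $\{|x|\geq1\}$.

Choose $0<\tau<1$ with $|T\theta(v)|\geq\tau|v|$ for all $v$. There is a diffeomorphism $u$ of $[0,\infty)$ with
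\[
u(r)=r/\tau\quad\text{for $r\leq\tau$},\qquad u(r)=r\quad\text{for $r\geq3$},
\]
and with $u(r)\geq r$ and $u'(r)\geq\frac12$ everywhere. Indeed, the segment from $(\tau,1)$ to $(\frac52,\frac52)$ has slope greater than $\frac35$, which leaves room to round the corners. Put
\[
\psi(x)=\theta\Big(u(|x|)\frac{x}{|x|}\Big).
\]
On $\{|x|\leq\tau\}$ we have $\psi(x)=\theta(x/\tau)$, and hence $|T\psi(v)|\geq|v|$. On the complement $\psi$ is the radial map, whose singular values $u'(|x|)$ and $u(|x|)/|x|$ are at least $\frac12$.
\end{proof}

\section{Unsolvability\label{unsolv}}

We now combine the two preceding sections to prove Theorems \ref{codisc} and \ref{cubes}.

\subsection{The gap\label{gapsec}}

Denote by $D_r\subset\R^n$ the open disc of radius $r$.

\begin{prop}
\label{gap}
Fix $n\geq5$ and a rational number $0<\delta<1$. From $w\in\WW$ one can compute a regular polynomial $f$ such that $L=L_f\subset\R^{n+1}$ has the following properties.
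\begin{itemize}
\item[(i)] If $w=1$, there is a smooth embedding $D_{1/2}\ra L$ whose cotangent lift maps $D_{1/2}\times D_{r/5}$ into $D^*_rL$ for all $r>0$.
\item[(ii)] If $w\neq1$, then $L$ has essential spheres at scale $10\delta$.
\end{itemize}
\end{prop}

\begin{proof}
We start with the flattened sphere
\[
S=\Big\{(x,y)\in\R^n\times\R\,\Big|\,\frac{y^2}{\delta^2}+\frac{(|x|^2-1)_+^4}{\delta^4}=1\Big\}.
\]
It contains the flat discs $\overline{D_1}\times\{\pm\delta\}$. Every other point of $S$ is joined to one of them by a meridian of length at most $2\delta$. Fix a finite set $Z\subset D_1\cap\Q^n$ that is $\delta$-dense in $\overline{D_1}$.

Compute $(E,\ell,\beta)$ as in Proposition \ref{cap}. Choose a rational $0<\varepsilon\leq\delta/\ell$ so small that the closed balls of radius $3\varepsilon$ around the points of $Z\times\{\pm\delta\}$ are disjoint, and each meets $S$ only in the open flat disc containing its centre. For each of these points $z$, replace the $\varepsilon$-disc around $z$ in $S$ by $z+\varepsilon E$. The result is a closed connected semialgebraic hypersurface $S_w$ of class $C^2$.

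Next we search for a regular polynomial $f$ such that the nearest point projection $L_f\ra S_w$ is a $C^1$-diffeomorphism whose differential and inverse differential have norm at most $2$. This is a first-order condition on $f$. To see that it can be met, write $S_w$ as the regular zero set of a $C^2$-function that equals $1$ on $\{|x|\geq R\}$, for an integer $R$. Approximate this function in the $C^1$-norm on $\{|x|\leq3R\}$ by a rational polynomial, and add $(|x|/2R)^{2m}$ with $m$ large.

(i) Let $w=1$. Use the map of Lemma \ref{expand}, rescaled by $\varepsilon$, around each point of $Z\times\{\delta\}$, and the inclusion $x\mapsto(x,\delta)$ elsewhere. This gives a $C^1$-embedding $D_1\ra S_w$ that shortens no vector by more than the factor $\frac12$. Compose with the diffeomorphism $S_w\ra L$, and approximate by a smooth map near $\overline{D_{1/2}}$. We obtain a smooth embedding $\psi\co D_{1/2}\ra L$ with $|T\psi(v)|\geq\frac15|v|$. Its cotangent lift
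\[
(x,\xi)\longmapsto\big(\psi(x),\xi\circ(T_x\psi)^{-1}\big)
\]
increases the length of covectors at most by the factor $5$.

(ii) Let $w\neq1$. Each inserted cap contains a copy of $\beta$, which is $\delta$-Lipschitz because $\varepsilon\ell\leq\delta$. Collapsing the complement of this cap defines a map $S_w\ra E/\partial E$. So the copy has infinite order in $\pi_2(S_w)$.

From any point of $S_w$ outside the caps, first move to one of the flat discs. Then move straight towards the nearest point of $Z\times\{\pm\delta\}$ in that disc until a cap is met. This path has length at most $3\delta$, and each cap has intrinsic diameter at most $\delta$. Hence every point of $S_w$ is within distance $4\delta$ of one of the spheres. Passing to $L$ at most doubles distances and Lipschitz constants. Smoothing the spheres proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{codisc}\label{prf11}}

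A linear map $(x,\xi)\mapsto(tx,\xi/t)$ identifies $D_a\times D_b$ symplectically with $D_{\sqrt{ab}}\times D_{\sqrt{ab}}$, which contains the ball $B_{\sqrt{ab}}$. Thus Proposition \ref{gap} and Theorem \ref{bound} give
\[
\begin{aligned}
w=1\quad&\Longrightarrow\quad c_B(D^*L)\geq\pi/10,\\
w\neq1\quad&\Longrightarrow\quad c^{\circ}_{\hz}(D^*L)\leq90(n+1)\delta.
\end{aligned}
\]
Fix $\delta$ with $90(n+1)\delta\,C^2<\pi/10$. Let $c$ be any quantity with $c_B\leq c\leq c^{\circ}_{\hz}$. An estimate $u$ of $c(D^*L)$ within the factor $C$ satisfies $u\geq\pi/(10C)$ in the first case, and $u\leq90(n+1)\delta\,C$ in the second. Comparing $u$ with a fixed rational number between these two bounds decides whether $w=1$. By Section \ref{acyclic} no algorithm can do so.\qed

\subsection{Proof of Theorem \ref{cubes}\label{prf12}}

We construct cubical domains in $\R^{2n+2}=T^*\R^{n+1}$ for $n\geq5$. Let $L=L_f$ be as in Proposition \ref{gap}. Search for a rational $\eta>0$ such that
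\[
L\times[-1,1]\lra\R^{n+1},\qquad(x,t)\longmapsto x+\eta t\frac{\nabla f(x)}{|\nabla f(x)|}
\]
is an embedding. Its cotangent lift is a semialgebraic symplectic embedding
\[
\Psi\co T^*L\times T^*(-1,1)\lra\R^{2n+2}.
\]
Consider the compact set $X'$ and its bounded open neighbourhood $X$ given by
\[
X'=\Psi\big(\overline{D^*_{1/2}L}\times[-\tfrac12,\tfrac12]^2\big),
\qquad
X=\Psi\big(D^*L\times(-1,1)^2\big).
\]
Search for an integer $k\geq1$ such that every closed cube of the grid $\frac1k\Z^{2n+2}$ that meets $X'$ lies in $X$. Let $P'$ be the interior of the union of these cubes. Then $X'\subset P'\subset X$, and $P_w=kP'$ is a cubical domain computed from $w$.

If $w=1$, then $D^*_{1/2}L$ contains a symplectic image of $D_{1/2}\times D_{1/10}$, and hence of a ball of radius $1/\sqrt{20}$. The square $[-\frac12,\frac12]^2$ contains a disc of that radius. So $X'$ contains a symplectic ball of that radius too.

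If $w\neq1$, the Riemannian product $L\times(\R/4\Z)$ has essential spheres at scale $10\delta$, and $X$ embeds symplectically into its codisc bundle of radius $2$. We apply Theorem \ref{bound} to this product. After rescaling by $k$, the two cases read
\begin{equation}
\label{cubegap}
\begin{aligned}
w=1\quad&\Longrightarrow\quad c_B(P_w)\geq\pi k^2/20,\\
w\neq1\quad&\Longrightarrow\quad c_{\hz}(P_w)\leq180(n+2)\delta k^2.
\end{aligned}
\end{equation}
The integer $k$ has been computed. Fixing $\delta$ with $180(n+2)\delta\,C^2<\pi/20$, we conclude as in Section \ref{prf11}.\qed

\subsection{Consequences\label{conseq}}

The gap \eqref{cubegap} limits proofs as well as algorithms.

\begin{cor}
Assume that ZFC is consistent, and fix integers $n\geq6$ and $C\geq1$. There are a cubical domain $P\subset\R^{2n}$ and a rational number $a$ such that $c_{\hz}(P)\leq a$, but the inequality $c_{\hz}(P)\leq Ca$ has no proof in ZFC.
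\end{cor}

\begin{proof}
Take the domains $P_w\subset\R^{2n}$ of Section \ref{prf12}, and let $a_w$ be the upper bound in \eqref{cubegap}. If $w=1$, a finite calculation verifies this, and the argument above is a proof in ZFC that $c_{\hz}(P_w)>Ca_w$. Suppose that for all $w\in\WW$ with $w\neq1$ the inequality $c_{\hz}(P_w)\leq Ca_w$ had a proof. By consistency, enumerating all proofs would then decide whether $w=1$.
\end{proof}

Given a cap $E$, let $L(E)\subset\R^{n+1}$ be the periodic hypersurface obtained from $\R^n$ by inserting $E$ at every point of $6\Z^n$. We identify it with a smooth periodic hypersurface by a periodic $C^2$-diffeomorphism. This changes the metric by a bounded factor, which does not affect whether a capacity of the codisc bundle is finite.

\begin{cor}
Let $n\geq5$. There is no algorithm that, given a cap $E\subset\R^{n+1}$, decides whether $c_{\hz}\big(D^*L(E)\big)$ is finite.
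\end{cor}

\begin{proof}
Take the cap of Proposition \ref{cap}. If $w=1$, Lemma \ref{expand} gives a $C^1$-diffeomorphism $\R^n\ra L(E)$ whose differential is bounded from below. As in Sections \ref{gapsec} and \ref{prf11}, balls of every radius embed into $D^*L(E)$.

If $w\neq1$, the closed manifolds $L(E)/6k\Z^n$ have essential spheres at a scale independent of $k$. Every relatively compact open subset of $D^*L(E)$ embeds into the unit codisc bundle of one of them. So the capacity is finite by Theorem \ref{bound}.
\end{proof}

\begin{rem}
The {\bf spherical capacity} $s(V)$, see \cite{zeh13}, is the supremum of $\pi r^2$ such that a neighbourhood of $\partial B_r$ embeds symplectically into $V$. For closed connected $L$ of dimension $n\geq2$ we have
\[
c_B(D^*L)\leq s(D^*L)\leq c_{\hz}(D^*L).
\]
To see the second inequality, note that the image of $\partial B_r$ bounds a compact domain $W$, since $H_{2n-1}(T^*L;\Z_2)=0$. This domain lies in $D^*L$, whose complement is connected and unbounded. Because $H^1(\partial B_r;\R)=0$, the radial Liouville vector field extends to $W$, and by Stokes's theorem it points outwards. Its backward flow embeds $B_r\setminus\{0\}$ into $W$. Radial admissible Hamiltonians on $B_r$ that are maximal near $0$ then extend, by locally constant values, to admissible Hamiltonians on $D^*L$.

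Hence both gaps hold for $s$, and so do Theorems \ref{codisc} and \ref{cubes}. Furthermore, the ball in Section \ref{prf11} meets the zero section exactly in its real part. Therefore Theorem \ref{codisc} also holds for the relative Gromov radius and the relative spherical Gromov radius of \cite{zeh13}, taken for the zero section inside $D^*L$.
\end{rem}

\begin{rem}
The word problem enters through the fundamental group, and the restriction on the dimension comes from the topology in Section \ref{caps}. The proof gives no information about star-shaped domains, about closed symplectic manifolds, or about symplectic manifolds of dimension less than ten.
\end{rem}

\begin{thebibliography}{99}

\bibitem{abbsch06}
{\sc A. Abbondandolo, M. Schwarz},
On the Floer homology of cotangent bundles,
\emph{Comm. Pure Appl. Math.} {\bf 59} (2006), 254--316;
corrigendum, ibid.\ {\bf 67} (2014), 670--691.

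\bibitem{abou15}
{\sc M. Abouzaid},
Symplectic cohomology and Viterbo's theorem,
in: \emph{Free Loop Spaces in Geometry and Topology},
IRMA Lect. Math. Theor. Phys. {\bf 24}, Eur. Math. Soc., Z\"urich (2015), 271--485.

\bibitem{afo17}
{\sc P. Albers, U. Frauenfelder, A. Oancea},
Local systems on the free loop space and finiteness of the Hofer--Zehnder capacity,
\emph{Math. Ann.} {\bf 367} (2017), 1403--1428.

\bibitem{bpr06}
{\sc S. Basu, R. Pollack, M.-F. Roy},
\emph{Algorithms in Real Algebraic Geometry},
2nd edition, Springer, Berlin (2006).

\bibitem{bimsoh26}
{\sc J. Bimmermann, B. Sohn},
Hofer--Zehnder capacity as a geodesic selector,
preprint (2026), arXiv:2608.20177.

\bibitem{brocan25}
{\sc F. Bro\'ci\'c, D. Cant},
Parametric Gromov width of Liouville domains,
preprint (2025), arXiv:2504.15207.

\bibitem{grom85}
{\sc M. Gromov},
Pseudoholomorphic curves in symplectic manifolds,
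\emph{Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem{haim19}
{\sc P. Haim-Kislev},
On the symplectic size of convex polytopes,
\emph{Geom. Funct. Anal.} {\bf 29} (2019), 440--463.

\bibitem{hirs76}
{\sc M. W. Hirsch},
\emph{Differential Topology},
Grad. Texts in Math. {\bf 33}, Springer, New York (1976).

\bibitem{hoze94}
{\sc H. Hofer, E. Zehnder},
\emph{Symplectic Invariants and Hamiltonian Dynamics},
Birkh\"auser, Basel (1994).

\bibitem{irie14}
{\sc K. Irie},
Hofer--Zehnder capacity of unit disk cotangent bundles and the loop product,
\emph{J. Eur. Math. Soc.} {\bf 16} (2014), 2477--2497.

\bibitem{kerv69}
{\sc M. Kervaire},
Smooth homology spheres and their fundamental groups,
\emph{Trans. Amer. Math. Soc.} {\bf 144} (1969), 67--72.

\bibitem{leival24}
{\sc K. Leipold, F. Vallentin},
Computing the EHZ capacity is NP-hard,
arXiv:2402.09914 (2024).

\bibitem{mcl11}
{\sc M. McLean},
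Computability and the growth rate of symplectic homology,
preprint (2011), arXiv:1109.4466.

\bibitem{mill92}
{\sc C. F. Miller III},
Decision problems for groups --- survey and reflections,
in: \emph{Algorithms and Classification in Combinatorial Group Theory},
Math. Sci. Res. Inst. Publ. {\bf 23}, Springer, New York (1992), 1--59.

\bibitem{miln65}
{\sc J. Milnor},
\emph{Lectures on the $h$-Cobordism Theorem},
Princeton University Press, Princeton, NJ (1965).

\bibitem{nab89}
{\sc A. Nabutovsky},
Nonrecursive functions in real algebraic geometry,
\emph{Bull. Amer. Math. Soc.} {\bf 20} (1989), 61--65.

\bibitem{rit09}
{\sc A. F. Ritter},
Novikov-symplectic cohomology and exact Lagrangian embeddings,
\emph{Geom. Topol.} {\bf 13} (2009), 943--978.

\bibitem{salweb06}
{\sc D. Salamon, J. Weber},
Floer homology and the heat flow,
\emph{Geom. Funct. Anal.} {\bf 16} (2006), 1050--1138.

\bibitem{salzeh92}
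{\sc D. Salamon, E. Zehnder},
Morse theory for periodic solutions of Hamiltonian systems and the Maslov index,
\emph{Comm. Pure Appl. Math.} {\bf 45} (1992), 1303--1360.

\bibitem{seid08}
{\sc P. Seidel},
A biased view of symplectic cohomology,
in: \emph{Current Developments in Mathematics 2006},
Int. Press, Somerville, MA (2008), 211--253.

\bibitem{vit99}
{\sc C. Viterbo},
Functors and computations in Floer homology with applications. I,
\emph{Geom. Funct. Anal.} {\bf 9} (1999), 985--1033.

\bibitem{vkf74}
{\sc I. A. Volodin, V. E. Kuznetsov, A. T. Fomenko},
The problem of discriminating algorithmically the standard three-dimensional sphere,
with an appendix by S. P. Novikov,
\emph{Russian Math. Surveys} {\bf 29}, no.~5 (1974), 71--172.

\bibitem{web06}
{\sc J. Weber},
Noncontractible periodic orbits in cotangent bundles and Floer homology,
\emph{Duke Math. J.} {\bf 133} (2006), 527--568.

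\bibitem{zeh13}
{\sc K. Zehmisch},
The codisc radius capacity,
\emph{Electron. Res. Announc. Math. Sci.} {\bf 20} (2013), 77--96; arXiv:1210.2378.

\end{thebibliography}
\end{document}
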